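\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\val}{\operatorname{val}}

\title{Extending 1-Planar Drawings of 4-Connected Graphs\\ of Bounded Treewidth in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A drawing is 1-planar if no edge is crossed twice. Eiben et al.\ [MFCS 2020] gave a polynomial-time algorithm for extending a connected partial 1-planar drawing from which only a bounded number of vertices and edges are missing, and asked what happens on graphs of bounded treewidth. The obstacle is that on such graphs even recognizing 1-planarity is NP-complete.

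We show that this hardness is caused by separators of size at most three. On 4-connected graphs of bounded treewidth, 1-planarity can be tested, and any partial 1-planar drawing can be extended whenever possible, in polynomial time. The partial drawing may be disconnected and may miss any part of the graph. On 5-connected graphs both problems are fixed-parameter tractable in the treewidth, with linear running time. On 3-connected graphs they are NP-complete at constant pathwidth. The algorithms rest on a structural theorem: in \emph{every} 1-planar drawing of a 4-connected graph, turning the crossings into vertices increases the treewidth by at most a constant factor.
\end{abstract}

\section{Introduction}
In a drawing extension problem we receive a graph $G$ together with a drawing $\cH$ of a subgraph $H$, and we have to draw the rest of $G$ without changing $\cH$. For planar drawings this takes linear time~\cite{Angelini}. For \emph{1-planar} drawings, in which each edge may be crossed once, the problem is NP-complete even if $H$ is empty~\cite{GB}.

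One way around this hardness is to assume that $\cH$ is almost finished. Eiben, Ganian, Hamm, Klute and N\"ollenburg proved that, for connected $H$, the problem is fixed-parameter tractable in the number of missing edges~\cite{Eiben1}, and polynomial-time solvable when $H$ arises from $G$ by a bounded number of vertex and edge deletions~\cite{Eiben2}. The latter paper asks what can be done if one restricts the structure of $G$, and in particular its treewidth. It also asks about disconnected $H$.

At first sight treewidth offers little hope, since recognizing 1-planar graphs is NP-complete at bounded bandwidth~\cite{BCE} and at pathwidth four~\cite{GKO}. The underlying difficulty is that parts of $G$ that are far apart in a tree decomposition may cross each other. For example, a sufficiently subdivided $K_{3,n}$ is 1-planar and has treewidth three, but all its planarizations have treewidth $\Omega(n)$~\cite{Eppstein}. We show that this difficulty disappears exactly at connectivity four.

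\begin{theorem}\label{thm:main}
Consider the problem of extending a 1-planar drawing of an arbitrary subgraph $H$ of an $n$-vertex graph $G$ to a 1-planar drawing of $G$, or reporting that this is impossible.
\begin{enumerate}
\item If $G$ is 4-connected, it can be solved in time $n^{O(\tw(G))}$.
\item If $G$ is 5-connected, it can be solved in time $f(\tw(G))\cdot n$ for a computable function $f$.
\item If $G$ is only required to be 3-connected, deciding whether an extension exists is NP-complete, even when $H$ is empty and $G$ has pathwidth at most $9$.
\end{enumerate}
\end{theorem}

As $H$ may be empty, the theorem also classifies the recognition problem. To our knowledge, both algorithms are new already in that case. They are made possible by the following result, which places no restriction on the drawing.

\begin{theorem}\label{thm:width}
The planarization of every 1-planar drawing of a 4-connected graph $G$ has treewidth $O(\tw(G))$.
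\end{theorem}

\noindent\textbf{Proof Techniques.}\quad
In Section~\ref{sec:sep} we delete a vertex set $S$ from a 1-planar drawing and ask how the components of $G-S$ can cross each other. We contract everything except $S$ and these crossings, and apply Euler's formula to the result. If $G$ is 5-connected, only $O(|S|)$ such crossings exist. If $G$ is 4-connected their number is unbounded, but Euler's formula is then nearly tight. This forces the drawing, away from $O(|S|)$ places, to overlay at most \emph{two} components. Theorem~\ref{thm:width} follows by a balanced-separator argument.

Section~\ref{sec:perm} encodes an extension as a permutation subject to local conditions and one counting condition. Section~\ref{sec:four} finds this permutation for 4-connected graphs by dynamic programming along a decomposition of the unknown drawing. For 5-connected graphs, Section~\ref{sec:five} shows that the permutation has bounded congestion in a tree decomposition of the input, so that it can be guessed in monadic second-order logic. Section~\ref{sec:hard} gives the hardness proof. It exploits that two ladders can cross in a 1-planar way.

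\smallskip
\noindent\textbf{Related Work.}\quad
Bannister, Cabello and Eppstein~\cite{BCE} showed that 1-planarity is fixed-parameter tractable in treedepth and in cyclomatic number. Gima, Kobayashi and Okada~\cite{GKO} extended these algorithms to $k$-planarity and strengthened the lower bounds. Hardness for 3-connected graphs is due to Auer et al.~\cite{Auer}. Polynomial-time recognition is known for special drawings, such as triangulated ones~\cite{Brandenburg}.

The closest algorithmic result is that of Cabello, Dobler, Fijav\v z, Hamm and Wagner~\cite{Cabello}. They distinguish six types of crossings by the subgraph induced on the four endpoints, and obtain fixed-parameter tractability in treewidth when three of the types are forbidden. Our algorithms allow every crossing, and their hypothesis can be tested on the input graph.

Biedl and Murali~\cite{BM} studied separators in 1-planar drawings and showed that unrestricted crossings allow even minimum separators to be scattered over the drawing. Euler-type counts for 1-planar graphs have been used in the study of matchings~\cite{BW,ZHO}. Connectivity four also appears in work of Noguchi, Ota and Suzuki~\cite{NOS} on connected spanning plane subgraphs.

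We use three existing algorithmic ideas: dynamic programming over sets determined by a small boundary~\cite{ACP}, logical encodings of crossings~\cite{Grohe,HH}, and encoding a function by paths of bounded overlap~\cite{BP}. Our hardness proof adapts the bin-packing reductions of~\cite{GB,BCE,GKO}.

\section{Preliminaries}
\noindent\textbf{Graphs and Drawings.}\quad
Input graphs are simple. In a drawing, no edge passes through a vertex or crosses itself, adjacent edges do not cross, and edges do not touch. The \emph{planarization} of a 1-planar drawing is the plane graph obtained by placing a dummy vertex on each crossing. Its faces are the \emph{cells} of the drawing. A 1-planar graph on $n$ vertices has at most $4n$ edges~\cite{PT}. A \emph{corner} of a plane graph is the angle between two consecutive edges at a vertex.

\begin{mdframed}
\textsc{1-Planar Drawing Extension}\\
\emph{Instance:} A connected graph $G$, any subgraph $H$, and a 1-planar drawing $\cH$ of $H$.\\
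\emph{Task:} Compute a \emph{solution}, that is, a 1-planar drawing of $G$ whose restriction to $H$ is $\cH$, or report that none exists.
\end{mdframed}

We write $n=|V(G)|\ge2$ and $m=|E(G)|$, and reject if $m>4n$. We work on the sphere; this is equivalent, since an extension can be perturbed to avoid the point at infinity. A drawing is represented by the rotation system of its planarization and the list of \emph{boundary components} (facial walks and isolated vertices) of each cell. These data determine it up to an orientation-preserving homeomorphism.

Our proofs use only the following consequence of connectivity. The graph $G$ is \emph{$k$-anchored} by $Q\subseteq V(G)$ if every nonempty $X\subseteq V(G)\setminus Q$ has at least $k$ neighbors outside $X$. A $k$-connected graph is $k$-anchored by any $k$ of its vertices.

\medskip
\noindent\textbf{Width Parameters.}\quad
We need the standard relation between treewidth and separators; see, e.g.,~\cite{HW}.

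\begin{fact}\label{fact:sep}
For every nonnegative weighting of the vertices of a graph $J$ and every integer $q\ge1$, one can delete at most $q(\tw(J)+1)$ vertices so that each remaining component has at most a $1/q$ fraction of the total weight. Conversely, if for every weighting the deletion of at most $p$ vertices achieves the fraction $1/2$, then $\tw(J)=O(p)$.
\end{fact}

A \emph{carving} of a graph is a rooted binary tree whose leaves are the vertices of the graph. Its \emph{clusters} are the leaf sets of its rooted subtrees. Its \emph{width} is the largest number of edges leaving a cluster. A graph with a carving of width $c$ has treewidth $O(c)$. The \emph{medial graph} of a plane graph $P$ has the edges of $P$ as vertices and the corners of $P$ as edges. Its carving-width is twice the branchwidth of $P$~\cite{ST}, and branchwidth is at most treewidth plus one~\cite{RS}. We use this in the following form.

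\begin{fact}\label{fact:medial}
The medial graph of a connected plane graph $P$ with at least two edges has a carving of width at most $2(\tw(P)+1)$.
\end{fact}

\section{Crossings across a Separator}\label{sec:sep}
Throughout this section, $G$ is $k$-anchored by $Q$ for some $k\ge4$, and $\cG$ is a 1-planar drawing of $G$. Fix $S$ with $Q\subseteq S\subseteq V(G)$, put $s=|S|$, and call the vertices of $S$ \emph{hubs}.

Regard the components of $G-S$ as \emph{colors}. An edge with an endpoint outside $S$ takes the color of that endpoint. The other edges, of which there are at most $4s$, are \emph{colorless}. A crossing is \emph{mixed} if its edges have two different colors. A \emph{color change} is a corner at a hub between edges of different colors, after the colorless edges have been deleted.

\subsection{Contracting the Drawing}
Let $P$ be the planarization of $\cG$ without its colorless edges, and let $M$ be its set of mixed crossings.

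\begin{definition}
A \emph{blob} is a component of $P-S-M$. The plane multigraph $\Gamma$ is obtained from $P$ in two steps. First, contract each blob to a vertex and delete the loops. Then, as long as some facial walk consists of two parallel edges between a hub and a blob, delete one of the two.
\end{definition}

Each dummy vertex of $P$ has a neighbor in $V(G)\setminus S$, so every blob contains a vertex of $G$. All vertices of $G$ in one blob have the same color.

\begin{observation}\label{obs:gamma}
The multigraph $\Gamma$ has the following properties.
\begin{enumerate}
\item[(a)] The hubs, the blobs and the mixed crossings form three independent sets.
\item[(b)] Consecutive edges at a mixed crossing lead to different vertices. If both lead to blobs, these blobs have the two colors of the crossing. Opposite edges do not both lead to hubs.
\item[(c)] Every blob has degree at least $k$.
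\item[(d)] Every facial walk has length at least three.
\end{enumerate}
\end{observation}
\begin{proof}
Item (a) follows from 1-planarity, the definition of blobs, and the absence of colorless edges. For (b), consecutive edges come from two edges of $G$ that have different colors and no common endpoint, while opposite edges come from one colored edge.

For (c), let $X$ be the set of vertices of $G$ in a blob $B$. Consider a neighbor of $X$ outside $X$. It is either a hub adjacent to $B$ in $\Gamma$, or it is reached from $X$ by an edge with a mixed crossing. Distinct edges of the latter kind give distinct edges of $\Gamma$ from $B$ to $M$. As $X$ has at least $k$ neighbors outside $X$, we get $\deg(B)\ge k$.

For (d), there are no loops, and every edge has an endpoint of degree at least four. So a shorter facial walk would consist of two parallel edges that are consecutive at both ends. This is excluded by (b) and the construction.
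\end{proof}

Let $h$ be the number of corners at hubs that do not lie on a facial walk of length three.

\begin{lemma}\label{lem:euler}
With $B$ ranging over the blobs and $W$ over the facial walks of $\Gamma$,
\[
h+\sum_B(\deg(B)-4)+\sum_{|W|\ge4}(|W|-4)\le 4s .
\]
\end{lemma}
\begin{proof}
By Euler's formula, the sum $\sum_v(\deg(v)-4)+\sum_W(|W|-4)$ equals $-8$ on each component of $\Gamma$ that has an edge. An isolated hub contributes $-4$. So the total is at most zero. Mixed crossings contribute nothing. The hubs contribute the number of their corners minus $4s$. Each walk of length three contributes $-1$ and, by Observation~\ref{obs:gamma}(a), has exactly one corner at a hub. Hence the hubs and these walks together contribute $h-4s$.
\end{proof}

Since $k\ge4$, every term on the left is nonnegative. For $k\ge5$ this bounds the size of $\Gamma$.

\begin{proposition}\label{prop:five}
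If $k\ge5$, there are at most $10s$ mixed crossings and at most $45s$ color changes.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:euler} there are at most $4s$ blobs, and their degrees sum to at most $20s$. Each mixed crossing has at least two edges to blobs, so $|M|\le10s$. Thus $\Gamma$ has at most $15s$ vertices and, by Observation~\ref{obs:gamma}(d), at most $45s$ edges. Deleting one of two consecutive edges of the same color at a hub preserves the number of color changes. Hence this number is at most $|E(\Gamma)|$.
\end{proof}

\begin{remark}\label{rem:four}
Proposition~\ref{prop:five} fails for $k=4$. Take two long paths of equal length and join all their vertices to two further vertices $x,y$. Let $S=Q$ consist of $x$, $y$ and the four ends of the paths. Draw the paths horizontally, one above the other and with staggered vertices, and put $x$ far above and $y$ far below them. This drawing is 1-planar and has linearly many mixed crossings.
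\end{remark}

\subsection{Only Two Colors Overlap}
We next show that overlaying two colors, as in Remark~\ref{rem:four}, is all that can happen outside a small set of crossings.

\begin{proposition}\label{prop:four}
Let $G^\times$ be the planarization of $\cG$. There is a set $Z$ of at most $40s$ crossings such that each component of $G^\times-S-Z$ contains vertices of at most two colors. Moreover, there are at most $322s$ colors.
\end{proposition}
\begin{proof}
Call a facial walk of $\Gamma$ \emph{regular} if it has length three, or if it has length four and contains no hub. Call a blob \emph{regular} if it has degree four and lies only on regular walks. Let $Z$ be the set of mixed crossings adjacent to an irregular blob.

The irregular walks have total length $L\le4h+5\sum_{|W|\ge4}(|W|-4)$. At most $L/2$ of their corners are at blobs, so the irregular blobs of degree four have total degree at most $2L$. The blobs of larger degree have total degree at most $5\sum_B(\deg(B)-4)$. Lemma~\ref{lem:euler} now gives $|Z|\le40s$.

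We claim that all mixed crossings adjacent to a regular blob $B$ have the same pair of colors. Consider two consecutive edges $Bp$ and $Bq$ and the regular walk containing the corner between them.
\begin{itemize}
\item The vertices $p$ and $q$ are not both hubs, since a regular walk has at most one corner at a hub.
\item If $p$ is a crossing and $q$ is a hub, the walk is a triangle. So the edge next to $Bp$ at $p$, on the side of this walk, leads to a hub.
\item If $p$ and $q$ are crossings, the walk is $p,B,q,B'$ for a blob $B'$. By Observation~\ref{obs:gamma}(b), both crossings have the colors of $B$ and $B'$.
\end{itemize}
Suppose that two edges at $B$ lead to hubs. By the first item they are opposite, and an edge between them leads to a crossing $p$. By the second item, two opposite edges at $p$ lead to hubs, contradicting Observation~\ref{obs:gamma}(b). Therefore at most one edge at $B$ leads to a hub. The other edges are consecutive, and the third item proves the claim.

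Now take a component of $P-S-Z$. If it contains no mixed crossing, it is one blob and has one color. Otherwise each of its blobs is adjacent to a crossing in $M\setminus Z$ and is therefore regular. By the claim and connectivity, all its mixed crossings have the same two colors, and each of its blobs has one of them. Restoring the colorless edges creates no new connections between vertices of $G$ that avoid $S$. This proves the first statement.

At most $4|Z|\le160s$ components of $P-S-Z$ are adjacent to $Z$. In each of the other components, the vertices of $G$ have all their outside neighbors in $S$, so the component is adjacent to at least four hubs. If there are $b$ such components, contracting them yields a simple bipartite planar graph with $b+s$ vertices and at least $4b$ edges. Hence $b\le s$. In total there are at most $161s$ components, each with at most two colors.
\end{proof}

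The next lemma contains Theorem~\ref{thm:width} as the case $|Q|=4$.

\begin{lemma}\label{lem:width}
If $G$ is 4-anchored by $Q$, the planarization $G^\times$ of any 1-planar drawing of $G$ has treewidth $O(\tw(G)+|Q|)$.
\end{lemma}
\begin{proof}
Let $\mu$ be a weighting of $V(G^\times)$ of total weight one. For $v\in V(G)$, let $\mu'(v)$ be $\mu(v)$ plus the weights of the dummy vertices adjacent to $v$. Then $\mu'$ has total weight at most four. By Fact~\ref{fact:sep} there is a set $S\supseteq Q$ of size at most $16(\tw(G)+1)+|Q|$ such that every component of $G-S$ has $\mu'$-weight at most $1/4$.

Take $Z$ from Proposition~\ref{prop:four} and consider a component of $G^\times-S-Z$. Either it is a single dummy vertex, or each of its dummy vertices is adjacent to one of its vertices of $G$. In the second case its $\mu$-weight is at most the $\mu'$-weight of two colors, which is at most $1/2$. After deleting at most one further dummy vertex, all components have weight at most $1/2$. We have deleted at most $41|S|+1$ vertices, so Fact~\ref{fact:sep} completes the proof.
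\end{proof}

\section{Extensions as Permutations}\label{sec:perm}
We now describe solutions on a ground set that does not depend on the choice of crossings. Subdivide each edge of $G$ into two \emph{half-edges}. Each half-edge has two ends, called \emph{darts}: one at a vertex of $G$, and an \emph{inner} one at the subdivision point. Let $\alpha$ exchange the two darts of each half-edge. The darts of edges of $H$ are \emph{$H$-darts}.

In a 1-planar drawing, put the subdivision point of every crossed edge on its crossing. The drawing then defines a permutation $\sigma$ that maps each dart to the next dart in clockwise order. The \emph{corner of $d$} lies between $d$ and $\sigma(d)$, and the cycles of $d\mapsto\alpha(\sigma(d))$ list the corners along the facial walks.

Let $\sigma_H$ be the permutation of the $H$-darts defined by $\cH$. The \emph{prescribed cell} of an $H$-dart is the cell of $\cH$ containing its corner. For a dart at an isolated vertex of $H$, it is the cell containing that vertex. Other darts have no prescribed cell.

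\begin{definition}\label{def:valid}
A permutation $\sigma$ of the darts of $G$ is \emph{valid} if the following hold.
\begin{enumerate}
\item[(V1)] Each cycle of $\sigma$ consists of all darts at one vertex, or of the two inner darts of one edge, or of the four inner darts of two edges without a common endpoint. In the last case it alternates between the two edges and is called a \emph{crossing}.
\item[(V2)] For each $H$-dart $d$, the first $H$-dart among $\sigma(d),\sigma^2(d),\dots$ is $\sigma_H(d)$.
\item[(V3)] There is a map $\varphi$ from darts to cells of $\cH$ that agrees with all prescribed cells, satisfies $\varphi(\alpha(\sigma(d)))=\varphi(d)$ for all $d$, and satisfies $\varphi(\sigma(d))=\varphi(d)$ whenever $\sigma(d)$ is not an $H$-dart.
\end{enumerate}
The \emph{value} $\val(\sigma)$ is the number of cycles of $\alpha\circ\sigma$ minus the number of crossings.
\end{definition}

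Let $P_\sigma$ be the connected graph whose vertices are the cycles of $\sigma$ and whose edges are the half-edges. If $\sigma$ comes from a drawing, $P_\sigma$ is a subdivision of its planarization.

\begin{lemma}\label{lem:perm}
Every valid permutation has value at most $m-n+2$. The valid permutations attaining this value are exactly those defined by solutions.
\end{lemma}
\begin{proof}
If $\sigma$ has $x$ crossings, $P_\sigma$ has $n+m-x$ vertices and $2m$ edges. By Euler's formula, the rotation system $\sigma$ has at most $m-n+2+x$ faces, with equality exactly when it is planar. This gives the bound. The permutation of a solution attains it and is valid: take $\varphi(d)$ to be the cell of $\cH$ containing the corner of $d$.

Conversely, let $\sigma$ be valid and attain the bound. By (V1), the spherical embedding of $P_\sigma$ is a 1-planar drawing of $G$. By (V2), its restriction $\cH'$ to $H$ has the same crossings and rotations as $\cH$, and hence the same boundary components.

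Let $c$ be a cell of $\cH'$. One can pass between any two faces of $P_\sigma$ in $c$ by crossing half-edges that do not belong to $H$. By (V3), $\varphi$ is therefore constant on the darts whose corners lie in $c$. Since $\varphi$ agrees with the prescribed cells, all boundary components of $c$ belong to one cell of $\cH$. Thus the partition of the boundary components into cells of $\cH'$ refines their partition into cells of $\cH$. The two drawings have equally many cells by Euler's formula, so the partitions coincide. A homeomorphism taking $\cH'$ to $\cH$ now gives a solution.
\end{proof}

\section{Dynamic Programming for 4-Connected Graphs}\label{sec:four}
Suppose that $G$ is 4-anchored by a given set $Q$, and put $t=\tw(G)+|Q|$. We can compute $t$ in time $n^{O(t)}$~\cite{ACP}. By Lemma~\ref{lem:width} and Fact~\ref{fact:medial}, there is a number $c=O(t)$ such that for every solution $\sigma$ the medial graph of $P_\sigma$ has a carving of width at most $c$. Its clusters are sets of half-edges. We know neither $\sigma$ nor the carving, but we can list all candidates for the clusters.

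\begin{lemma}\label{lem:family}
In time $n^{O(t)}$ one can compute a family $\mathcal A$ of sets of half-edges that contains every cluster of every such carving.
\end{lemma}
\begin{proof}
For $S\supseteq Q$, a \emph{piece} is either the set of all half-edges of one color, or a single half-edge of a colorless edge. If $G$ is 1-planar, Proposition~\ref{prop:four} shows that there are at most $322|S|+8|S|=330|S|$ pieces. For each $S\supseteq Q$ of size at most $|Q|+4c$ with at most $330|S|$ pieces, put all unions of pieces into $\mathcal A$.

Let $A$ be a cluster. At most $c$ corners lie between a half-edge in $A$ and one outside $A$. Start with $S=Q$. For each such corner at a vertex of $G$, add that vertex. For each other such corner, add the endpoints of the one or two edges passing through its subdivision point. Now the two halves of each colored edge are on the same side of $A$, and so are all half-edges at each vertex outside $S$. Hence $A$ is a union of pieces.
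\end{proof}

\noindent\textbf{Labels.}\quad
We make validity locally checkable. The \emph{label} of a dart $d$ consists of
\begin{itemize}
\item two darts $d^+$ and $d^-$, its intended successor and predecessor;
\item a set $N(d)\ni d$ of one of the three kinds in (V1), and a residue $i(d)$ modulo $|N(d)|$;
\item an $H$-dart $\ell(d)$ or a blank, a cell $\varphi(d)$ of $\cH$, and a dart $\rho(d)$.
\end{itemize}
There are $n^{O(1)}$ labels. We impose the following constraints on each dart $d$.
\begin{enumerate}
\item $(d^+)^-=(d^-)^+=d$, $N(d^+)=N(d)$ and $i(d^+)=i(d)+1$. If $N(d)$ is of the third kind, then $d$ and $d^+$ belong to different edges of $G$.
\item If $d$ is an $H$-dart, then $\ell(d)=d$. If $d^+$ is an $H$-dart, then $\ell(d)$ is not blank and $d^+=\sigma_H(\ell(d))$. If $d^+$ is not an $H$-dart, then $\ell(d^+)=\ell(d)$.
\item The conditions of (V3) hold at $d$, with $d^+$ in place of $\sigma(d)$.
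\item $\rho(\alpha(d^+))=\rho(d)$.
\end{enumerate}
The \emph{score} of a labeling is the number of darts with $\rho(d)=d$, minus a quarter of the number of darts whose set $N(d)$ is of the third kind.

Under Constraint~1, the map $\sigma(d)=d^+$ is a permutation. Its cycle through $d$ lies in $N(d)$ and has length divisible by $|N(d)|$, so it equals $N(d)$. This gives (V1), and Constraints~2 and~3 give (V2) and (V3). By Constraint~4, each cycle of $\alpha\circ\sigma$ contains at most one dart with $\rho(d)=d$, so the score is at most $\val(\sigma)$. Conversely, every valid $\sigma$ has a labeling of score $\val(\sigma)$. For this, let $\ell(d)$ be the last $H$-dart at or before $d$ in its cycle, if there is one, and let $\rho$ select one dart on each cycle of $\alpha\circ\sigma$.

\begin{lemma}\label{lem:xp}
If $G$ is 4-anchored by a given set $Q$, then \textsc{1-Planar Drawing Extension} can be solved in time $n^{O(\tw(G)+|Q|)}$.
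\end{lemma}
\begin{proof}
A \emph{partial labeling} of $A\in\mathcal A$ labels the darts of $A$ and satisfies all constraints involving only labels in $A$. A half-edge of $A$ is \emph{open} if one of its darts $d$ has $d^+$ or $d^-$ outside $A$. A \emph{record} consists of $A$, its open half-edges, and their labels. We consider only records with at most $c$ open half-edges, so there are $n^{O(t)}$ records. For each record we keep the partial labeling of largest score found so far.

We process the sets in order of size and handle singletons by brute force. For a larger set $A$, we try all partitions $A=A_1\cup A_2$ with $A_1,A_2\in\mathcal A$, and all pairs of their records. We discard a pair if a dart of one part has its successor or predecessor on a non-open half-edge of the other, since this violates Constraint~1. Otherwise every constraint between $A_1$ and $A_2$ involves only open half-edges, and we check these constraints. If they hold, we unite the two stored labelings and add their scores.

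Both the test and the resulting record depend only on the two records. Suppose that a solution exists, and fix a labeling of it with score $m-n+2$ and a carving of width at most $c$. Each cluster belongs to $\mathcal A$ and has at most $c$ open half-edges. By induction along the carving, the algorithm stores for its record a score at least that of the fixed labeling on the cluster. It therefore finds a complete labeling of score at least $m-n+2$. Conversely, any such labeling gives a solution by Lemma~\ref{lem:perm}.
\end{proof}

\section{A Linear-Time Algorithm for 5-Connected Graphs}\label{sec:five}
Suppose now that $G$ is 5-anchored by $Q$, and again put $t=\tw(G)+|Q|$. Here we can work with a single decomposition computed from the input. To account for $\cH$, define a graph $K$ whose vertices are the darts, the vertices of $G$, and the cells of $\cH$. Its edges join
\begin{itemize}
\item the two darts of each half-edge, and the two inner darts of each edge;
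\item each vertex of $G$ to its darts;
\item each $H$-dart $d$ to $\sigma_H(d)$, and each dart with a prescribed cell to that cell.
\end{itemize}

\begin{lemma}\label{lem:K}
If a solution exists, then $\tw(K)=O(t)$.
\end{lemma}
\begin{proof}
Let $\sigma$ be a solution. Let $\Pi$ be the graph on the darts that joins each $d$ to $\sigma(d)$ and $\alpha(d)$. It has maximum degree at most three. Contracting its $\alpha$-edges, which form a matching, gives the medial graph of $P_\sigma$. So $\tw(\Pi)=O(t)$ by Lemma~\ref{lem:width} and Fact~\ref{fact:medial}.

Assign to each $z\in V(K)$ a nonempty set $B_z$ of darts. A vertex receives its darts, and a cell receives the darts whose corners lie in it. An $H$-dart $d$ receives $d,\sigma(d),\dots$ up to but excluding the next $H$-dart. Any other dart receives only itself. Each dart lies in at most four of these sets.

Let $B'_z$ be the closed neighborhood of $B_z$ in $\Pi$. Each dart lies in at most $16$ sets $B'_z$. Each $B'_z$ is connected; for a cell this follows by passing between its faces as in the proof of Lemma~\ref{lem:perm}. If $zz'\in E(K)$, then $B_z$ and $B_{z'}$ are at distance at most two, so $B'_z$ meets $B'_{z'}$. In a tree decomposition of $\Pi$, replace each dart $d$ by all $z$ with $d\in B'_z$. The result is a tree decomposition of $K$ of width $O(t)$.
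\end{proof}

Using Bodlaender's algorithm~\cite{Bodlaender}, we compute $t$ and then either reject or find a tree decomposition of $K$ of width $O(t)$. We may assume that its tree $T$ has $O(n)$ nodes and maximum degree three, and that each dart $d$ has its own leaf $\lambda(d)$ whose bag contains $d$. For a solution $\sigma$ and a dart $d\ne\sigma(d)$, let $T_d$ be the path in $T$ from $\lambda(d)$ to $\lambda(\sigma(d))$.

\begin{lemma}\label{lem:paths}
For every solution $\sigma$, the paths $T_d$ can be partitioned into $O(t)$ classes of pairwise vertex-disjoint paths.
\end{lemma}
\begin{proof}
Fix an edge of $T$, and let $Y$ be the intersection of its two bags. Let $S$ consist of $Q$, the vertices of $G$ in $Y$, and the endpoints of all edges of $G$ with a dart in $Y$. Then $|S|=O(t)$. The vertices and darts of any one color induce a connected subgraph of $K-Y$. So the leaves of these darts all lie on one side of the fixed edge.

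If $T_d$ uses the fixed edge, then one of $d,\sigma(d)$ is colorless or their colors differ. There are at most $16|S|$ colorless darts, so the first case occurs at most $32|S|$ times. In the second case, the corner of $d$ is at a mixed crossing or is a color change. By Proposition~\ref{prop:five} this occurs at most $40|S|+45|S|$ times.

Hence every node of $T$ lies on $O(t)$ paths. The intersection graph of subtrees of a tree is chordal, and pairwise intersecting subtrees have a common node. So the intersection graph of our paths has chromatic number $O(t)$.
\end{proof}

We use the optimization version of Courcelle's theorem~\cite{ALS}. Fix a monadic second-order (MSO) formula with free vertex-set and edge-set variables, and a linear function of their cardinalities. On labeled graphs of bounded treewidth, a satisfying assignment that maximizes this function can be found in linear time. The constant depends computably on the formula and the treewidth.

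\begin{lemma}\label{lem:fpt}
If $G$ is 5-anchored by a given set $Q$, then \textsc{1-Planar Drawing Extension} can be solved in time $f(\tw(G)+|Q|)\cdot n$ for a computable function $f$.
\end{lemma}
\begin{proof}
Take the disjoint union of $K$ and $T$, and join each dart $d$ to $\lambda(d)$. Label all vertices and edges by their roles, directing the edges that represent $\sigma_H$. This graph has treewidth $O(t)$: root $T$ and add to each bag its own node and the parent of that node.

Let $p=O(t)$ be the bound of Lemma~\ref{lem:paths}. We use free variables $D_1,\dots,D_p$ for sets of darts and $F_1,\dots,F_p$ for sets of edges of $T$. For $d\ne d'$, declare $\sigma(d)=d'$ if, for some $i$, we have $d\in D_i$ and $F_i$ connects $\lambda(d)$ to $\lambda(d')$. Declare $\sigma(d)=d$ if $d$ lies in no $D_i$. Every solution arises in this way: let $F_i$ be the union of the paths $T_d$ of class $i$, and let $D_i$ consist of the corresponding darts $d$.

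Our formula states that this relation is a valid permutation. Since transitive closure is MSO-definable, so are (V1) and (V2). For (V3), consider the equivalence relation generated by the equalities required of $\varphi$. The condition says that no two equivalent darts have different prescribed cells, which is again expressible in MSO.

We add two more free variables: a set $R$ that meets each cycle of $\alpha\circ\sigma$ at most once, and the set $C$ of all darts in crossings. For a fixed $\sigma$, the maximum of $4|R|-|C|$ is $4\val(\sigma)$. By Lemma~\ref{lem:perm}, a solution exists exactly when the overall maximum is $4(m-n+2)$, and an optimal assignment then describes one.
\end{proof}

\section{Hardness for 3-Connected Graphs}\label{sec:hard}
We reduce from \textsc{Unary Bin Packing}, which is NP-complete~\cite{GJ}. Given positive integers $a_1,\dots,a_r,q,B$ in unary, it asks whether items of sizes $a_1,\dots,a_r$ fit into $q$ bins of capacity $B$. We may assume that $q\ge3$ and, by doubling, that $B$ and all $a_i$ are even.

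\medskip
\noindent\textbf{Gadgets.}\quad
A \emph{fan} with center $c$ is a path of new vertices, its \emph{spine}, all of which are adjacent to $c$. A \emph{ladder} of length $L$ with \emph{base} edge $u_0v_0$ and \emph{tip} $z$ has new vertices $u_i,v_i$ for $1\le i\le2L$. Its edges form the \emph{rails} $u_0u_1\dots u_{2L}z$ and $v_0v_1\dots v_{2L}z$ and the \emph{rungs} $u_iv_i$. A rung of odd index and the four rail edges incident to it form a \emph{block}. The $L$ blocks are edge-disjoint.

Two ladders can cross 1-planarly using one block of each. Place the rung of the first from $(0,-1)$ to $(0,1)$, and draw its four rail edges as horizontal segments of length two. Draw the block of the second as the same figure rotated by $90^\circ$ about the origin. The rungs cross each other, and every rail edge crosses exactly one rail edge.

\medskip
\noindent\textbf{Construction.}\quad
Let $U=q(B+1)+2\sum_i a_i+(2q+r)(2r+2)+1$. Start with a cycle $C$ of length $q(B+1)$, a vertex $x$ adjacent to all of $C$, and a further vertex $y$. Choose $w_1,\dots,w_q$ on $C$ so that they split it into paths $C_j$ from $w_j$ to $w_{j+1}$ with $B+1$ edges each, where $w_{q+1}=w_1$. Let $w'_j$ be the second vertex of $C_j$. A \emph{short ladder} has length $r$ and tip $y$. A \emph{long ladder} has length $(q+r)U$ and tip $w_1$. We obtain $G$ by adding the following.
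\begin{itemize}
\item For each $j$, two fans with center $w_j$. The \emph{lower} fan has $U$ spine vertices, each adjacent to $x$. The \emph{upper} fan has $2U$ spine vertices, paired consecutively into the bases of $U$ short ladders. The first vertex of each of the two spines is adjacent to $w'_j$.
\item For each item $i$, a fan with a new center $c_i$. Its spine has three consecutive groups: $a_i$ vertices adjacent to $x$, the base of one long ladder, and $2U$ vertices paired consecutively into the bases of $U$ short ladders.
\end{itemize}

\begin{lemma}\label{lem:shape}
The graph $G$ is 3-connected and has pathwidth at most $9$.
\end{lemma}
\begin{proof}
The wheel formed by $C$ and $x$ is 3-connected. Call a vertex \emph{safe} if, after the deletion of any two other vertices, it is still connected to what remains of the wheel. The wheel vertices are safe. So is every vertex with three paths to distinct safe vertices that share only their start.

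We apply this in the following order. The vertex $y$ has such paths to $w_1,w_2,w_3$. Each $c_i$ has them to $x,y,w_1$. A spine vertex of a lower or upper fan has them to $w_j$, to $x$ or $y$, and along its spine to $w'_j$. A spine vertex of an item has them to $c_i$, to the vertex among $x,y,w_1$ to which its own group is attached, and along the spine and through another group to a second one of these. Finally, a new vertex of a ladder has them to the tip and to the two base vertices. All vertices are safe, so $G$ is 3-connected.

For the pathwidth, keep $x,y,w_1$ in every bag. Sweep along $C$ one edge at a time, and process the two fans at $w_j$ while holding $w_j,w'_j$. Then process each item while holding $c_i$. To process a fan, sweep its spine one edge at a time, and at each base sweep the ladder with three further vertices. Every bag has at most $3+2+2+3=10$ vertices.
\end{proof}

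\begin{lemma}\label{lem:reduction}
The graph $G$ is 1-planar if and only if the items fit into the bins.
\end{lemma}
\begin{proof}
Suppose that a packing exists. Draw $C$ as the equator with $w_1,\dots,w_q$ in eastward order. Put $x$ at the south pole, joined to $C$ along meridians, and $y$ at the north pole. Draw the lower fan at $w_j$ without crossings in the triangle $xw_jw'_j$. Draw the upper fan just north of $w_j$, with its first spine vertex at the east end and its ladders running north to $y$.

Place the items of bin $j$ side by side north of $C_j$, reserving $a_i$ consecutive edges among the last $B$ edges of $C_j$ for item $i$. Draw the fan of an item in a small disk with its spine on the boundary, so that its three groups face south, east and north. Its edges to $x$ cross one reserved edge each and continue in the triangle below that edge. Its short ladders run north to $y$.

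Each long ladder climbs to a latitude of its own, runs east, and descends to $w_1$ just west of the upper fan at $w_1$. Items that come earlier in the eastward order from $w_1$ use higher latitudes and descend later. The long ladders are then nested, and each crosses only short ladders, at most once each. Thus a short ladder is crossed at most $r$ times and a long ladder at most $(q+r)U$ times. Using separate blocks for these crossings gives a 1-planar drawing.

Conversely, take a 1-planar drawing of $G$. Call an edge \emph{protected} if it lies on $C$ or on one of the $a_i$ paths of length two from some $c_i$ to $x$. Each of the $2q+r$ pairs $(w_j,x)$, $(w_j,y)$ and $(c_i,y)$ is joined through the corresponding fan by $U$ internally disjoint paths with at most $2r+2$ edges each. Select one path for each pair in turn, so that it crosses neither a protected edge nor an earlier selected path. This is possible because there are fewer than $U$ edges to avoid and each has at most one crossing.

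The selected paths at $w_j$ contain a simple arc $\gamma_j$ from $x$ through $w_j$ to $y$. These $q$ arcs meet only at their ends, so they split the sphere into $q$ open disks. Apart from its ends, $C_j$ lies in one such disk $D_j$, which must be bounded by $\gamma_j$ and $\gamma_{j+1}$. As $q\ge3$, the disks $D_1,\dots,D_q$ are distinct and hence are all the disks.

Put item $i$ into bin $j$ if $c_i\in D_j$. Its selected path to $y$ and its $a_i$ protected paths to $x$ stay in $D_j$ until they reach $y$ or $x$. The drawing of $C_j$ separates $x$ from $y$ in the closure of $D_j$, and the selected path avoids $C_j$. So each of the $a_i$ paths to $x$ crosses an edge of $C_j$. All these paths are edge-disjoint, and hence bin $j$ has load at most $B+1$. The load and $B$ are even, so the load is at most $B$.
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
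For the first two statements, choose any four, respectively five, vertices as $Q$ and apply Lemma~\ref{lem:xp}, respectively Lemma~\ref{lem:fpt}. For the third, membership in NP follows from Lemma~\ref{lem:perm}. The construction above takes polynomial time, so hardness follows from Lemmas~\ref{lem:shape} and~\ref{lem:reduction}.
\end{proof}

\section{Concluding Remarks}
Unless $\mathrm P=\mathrm{NP}$, four is the least connectivity at which recognizing and extending 1-planar drawings take polynomial time on graphs of bounded treewidth. Lemmas~\ref{lem:xp} and~\ref{lem:fpt} also apply to connected graphs with small separators, provided that a bounded number of vertices anchors the graph. Moreover, the algorithm of Lemma~\ref{lem:xp} can respect any list of pairs of edges that are allowed to cross, by restricting the sets $N(d)$. Hence all the crossing-type variants of~\cite{Cabello} are polynomial-time solvable on 4-connected graphs of bounded treewidth.

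We do not know whether the 4-connected case is fixed-parameter tractable in the treewidth. Remark~\ref{rem:four} shows why the argument of Section~\ref{sec:five} does not apply to it. Our results also do not address fixed-parameter tractability in the vertex+edge deletion distance, which is the first question posed in~\cite{Eiben2}. Finally, it would be interesting to know whether connectivity six or seven makes 1-planarity tractable with no bound on the treewidth.

\end{document}
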